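\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Asymptotic multi-soliton solutions with repeated speeds\\ in the Fermi-Pasta-Ulam model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
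\newtheorem*{rmk}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for finitely many solitary waves of the Fermi-Pasta-Ulam model to form an asymptotic multi-soliton state, allowing their speeds to coincide. Neighboring waves of equal speed must attract each other, and they then separate logarithmically along explicit trajectories. The waves may move in either direction and may be large or unstable. They are subject to nondegeneracy hypotheses, which we verify for small waves.
\end{abstract}

\section{Introduction}

For the generalized Korteweg-de Vries (gKdV) equation
\[
u_t+(u_{xx}+u^m)_x=0,
\]
any finite collection of solitons with distinct speeds describes the long time behavior of an exact solution. This was proved by Martel \cite{Ma05} for $m\le5$ and by C\^ote, Martel and Merle \cite{CMM} for $m>5$. Distinct speeds make the interaction exponentially small in time. If two speeds coincide, the interaction through the tails governs the motion and decides whether such a solution exists at all. Two-soliton solutions of this kind, with a distance that grows like $\log t$, were found for $m=3$ by Wadati and Ohkuma \cite{WO} and in non-integrable cases by Nguyen \cite{Ng}. Jendrej \cite{Je} showed that this behavior is forced for two unstable solitons. For scalar field equations, Jendrej and Lawrie \cite{JL} determined the asymptotics of clusters of any number of kinks by a reduction to the Toda system with attractive forces.

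We study these questions for the Fermi-Pasta-Ulam (FPU) model
\begin{equation}\label{eq:FPU}
\dot r=(S-I)p,\qquad \dot p=(I-S^{-1})V'(r).
\end{equation}
Here $(Sx)_n=x_{n+1}$, and $V\in C^\infty(\R)$ satisfies $V(0)=V'(0)=0$ and $V''(0)=1$. For $u=(r,p)\in\ell^2$ the system reads $\dot u=JH'(u)$, where
\[
J=\begin{pmatrix}0&S-I\\ I-S^{-1}&0\end{pmatrix}=-J^*,\qquad H(u)=\sum_n h_n(u),\qquad h_n(u)=\tfrac12p_n^2+V(r_n).
\]
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $\ell^2$. A solitary wave is a nonzero localized solution $u_c(n-ct)$, with $u_c=(r_c,p_c)$ and $|c|>1$. Given profiles $u_1,\dots,u_N$ of solitary waves with speeds $c_1\le\dots\le c_N$, we look for
\begin{quote}
{\it asymptotic $N$-soliton states}: solutions defined for all large $t$ such that
\[
\lim_{t\to\infty}\Big\|u(t)-\sum_{j=1}^Nu_j(\cdot-X_j(t))\Big\|=0
\]
for some continuous functions $X_j$ with $X_{j+1}-X_j\to\infty$.
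\end{quote}
When $V'''(0)\ne0$, Hoffman and Wayne \cite{HW} constructed such states from two small waves that move in opposite directions. Mizumachi \cite{Mi11} proved existence, uniqueness and exponential convergence for $N$ small waves that move in one direction with distinct speeds. Both papers build on the stability theory of Friesecke and Pego \cite{FP}. To our knowledge, equal speeds have not been treated for this model. The methods of \cite{Ng,Je,JL} use localized momenta, which come from a continuous translation symmetry that the lattice does not have.

We remove the restriction to distinct speeds, and we replace smallness and stability by the following condition. Let $\mathcal X_b$ be the space of continuous functions on $\R$ with finite norm $\sup_\xi e^{b|\xi|}|r(\xi)|$. A solitary wave $u_c$ is called \emph{regular} if
\begin{itemize}
\item[(R1)] it belongs to a family of solitary waves $u_v$, with speed $v$ near $c$, such that $v\mapsto r_v$ is smooth into $\mathcal X_b$ for some $b>0$, and the energy $E(v)=H(u_v)$ satisfies $E'(c)\neq0$;
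\item[(R2)] for all small $a>0$, the multiples of $u_c'(\cdot-ct)$ are the only complex solutions of $\dot z=JH''(u_c(\cdot-ct))z$ such that $e^{a\sgn(c)n}z_n(0)\in\ell^2$ and $z_{n+1}(t+1/c)=e^{i\theta}z_n(t)$ for some $\theta\in\R$.
\end{itemize}
Condition (R2) excludes nontrivial neutral Floquet modes but allows growing ones.

Let $\kappa=\kappa(c)>0$ solve $2\sinh(\kappa/2)=|c|\kappa$. The \emph{tail coefficients} (see Lemma \ref{lem:tail}) and the \emph{mass} of a regular wave are
\[
A^\pm=\lim_{\xi\to\pm\infty}e^{\kappa|\xi|}r_c(\xi),\qquad \mu=\frac{\kappa'(c)E'(c)}{2\kappa(c)}.
\]
The mass has the sign of $dE/d|c|$. A subscript $j$ refers to the wave $u_j$. Put $\cB=\{k: c_k=c_{k+1}\}$, and call a maximal set $\cC$ of indices with a common speed a \emph{cluster}. We assume that
\begin{equation}\label{eq:standing}
\mu_k\mu_{k+1}>0\quad\text{and}\quad A_k^+A_{k+1}^-\neq0\qquad\text{for all }k\in\cB .
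\end{equation}
For $j,k$ in a cluster $\cC$, and for $\gamma\in\R^N$, define
\begin{equation}\label{eq:xstar}
\bar\jmath=\frac{\sum_{i\in\cC}i\mu_i}{\sum_{i\in\cC}\mu_i},\qquad
\phi_k=\frac2{\kappa_k}\sum_{i\in\cC,\ i\le k}\mu_i(\bar\jmath-i),\qquad
x_j^*(t)=c_jt+\frac{2(j-\bar\jmath)}{\kappa_j}\log t+\gamma_j .
\end{equation}
Thus $\phi_k$ has the sign of $\mu_k$ if $k\in\cB$, and $\phi_k=0$ otherwise. We call $\gamma$ \emph{admissible} if
\begin{equation}\label{eq:adm}
A_k^+A_{k+1}^-e^{-\kappa_k(\gamma_{k+1}-\gamma_k)}=-\phi_k\qquad\text{for all }k\in\cB .
\end{equation}

\begin{thm}\label{thm:main}
Let $u_1,\dots,u_N$ be regular solitary waves with speeds $c_1\le\dots\le c_N$ of either sign, and assume \eqref{eq:standing}. They form an asymptotic $N$-soliton state if and only if
\begin{equation}\label{eq:sign}
\mu_kA_k^+A_{k+1}^-<0\qquad\text{for all }k\in\cB .
\end{equation}
More precisely, the following hold.
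\begin{itemize}
\item[(i)] If \eqref{eq:sign} holds, then for every admissible $\gamma$ there are $C,\vartheta,T_0>0$ and a solution of \eqref{eq:FPU} such that
\begin{equation}\label{eq:conv}
\Big\|u(t)-\sum_{j=1}^Nu_j(\cdot-x_j^*(t))\Big\|\le Ct^{-\vartheta},\qquad t\ge T_0 .
\end{equation}
\item[(ii)] If $u$ is any asymptotic $N$-soliton state, then \eqref{eq:sign} holds, and the left side of \eqref{eq:conv} tends to zero for some admissible $\gamma$.
\end{itemize}
\end{thm}

Under \eqref{eq:sign}, the relations \eqref{eq:adm} leave one free phase in each cluster. Part (ii) assumes no rate of convergence and no spatial decay beyond $\ell^2$. The next theorem verifies all the hypotheses for small waves.

\begin{thm}\label{thm:small}
Suppose that $V'(r)=r+\alpha r^m+O(r^{m+1})$, where $m\ge2$ is an integer, $m\ne5$, $\alpha\neq0$, and $\alpha>0$ if $m$ is odd. Let $Q$ be a nonzero even decaying solution of $Q-Q''=12\alpha Q^m$. (There is one if $m$ is even, and there are two, of opposite signs, if $m$ is odd.) For all $c$ with $|c|-1>0$ sufficiently small there is a regular solitary wave
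\[
r_c(\xi)=\eps^{2/(m-1)}Q_\eps(\eps\xi),\qquad \eps=\kappa(c),
\]
with $Q_\eps\to Q$ in $H^1$ as $\eps\to0$. Its tail coefficients have the sign of $Q$, and its mass has the sign of $5-m$. Consequently, any number of these waves, ordered by speed, form an asymptotic multi-soliton state if and only if
\begin{itemize}
\item their speeds are distinct, when $m=2$ or $m=4$;
\item neighbors of equal speed have opposite signs, when $m=3$;
\item neighbors of equal speed have the same sign, when $m\ge6$.
\end{itemize}
\end{thm}

For example, let $V(r)=r^2/2+r^4/4$ and let $u_c$ be small, with $A=A^\pm$. Then the $N$ waves $u_c,-u_c,u_c,\dots$ form an asymptotic state, and in every such state the $k$-th gap is
\[
\frac2\kappa\log t+\frac1\kappa\log\frac{\kappa A^2}{\mu\,k(N-k)}+o(1).
\]

\begin{rmk}
The smallness threshold in Theorem \ref{thm:small} depends only on $V$, and not on $N$ or on the differences of the speeds. For smooth $V$, the case $m=N=2$, $c_1<0<c_2$ gives the theorem of \cite{HW} with constant phases. We do not prove uniqueness, and for distinct speeds the rate in \eqref{eq:conv} is weaker than that of \cite{Mi11}. For large waves, regularity remains a hypothesis.
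\end{rmk}

The main ingredient of the proof is Lemma \ref{lem:lyap}, which replaces the missing energy-momentum method by an indefinite Lyapunov functional. This functional combines Floquet theory in exponentially weighted spaces \cite{PW94,FP} with the localized energy inequality of Mizumachi \cite{Mi09}. The use of decreasing weights for the backward problem, and of estimates ordered by the positions of the waves, follows \cite{Mi11}.

\section{Preliminaries}

The first two lemmas below concern a single wave. The other three concern solutions near a sum of waves, and reduce their motion to a system of ordinary differential equations. We set $g(r)=V'(r)-r$. We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$.

\begin{lemma}\label{lem:tail}
For a family as in {\rm(R1)}, the following hold locally uniformly in $c$. The profile $u_c$ and all its derivatives in $(\xi,c)$ are $O(e^{-b|\xi|})$ for every $b<\kappa$. Moreover, for some $\eta_0\in(0,\kappa/2)$,
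\begin{equation}\label{eq:tail}
r_c(\xi)=A^\pm e^{-\kappa|\xi|}+O(e^{-(\kappa+\eta_0)|\xi|})\quad(\xi\to\pm\infty),\qquad
A^\pm=\frac{c\kappa'(c)}2\int e^{\pm\kappa\xi}g(r_c)\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
With $s=s(k)=2\sin(k/2)$, the profile equation $-cu_c'=JH'(u_c)$ gives
\begin{equation}\label{eq:profile}
p_c(\xi)=-\frac1c\int_{\xi-1}^\xi V'(r_c),\qquad r_c=K_c*g(r_c),\qquad \widehat K_c(k)=\frac{s^2}{c^2k^2-s^2}.
\end{equation}
Since $|s|^2=4\sin^2(\re k/2)+4\sinh^2(\im k/2)$, we have $|s|<|ck|$ in the strip $|\im k|\le\kappa$, except at $0$ and $\pm i\kappa$. The singularity of $\widehat K_c$ at $0$ is removable, $\pm i\kappa$ are simple poles, and $\widehat K_c=O(|k|^{-2})$ at infinity in every horizontal strip. Shifting the contour shows that $c\mapsto K_c$ is smooth into $\mathcal X_b$ for $b<\kappa$, and that
\[
K_c(\xi)=\tfrac12c\kappa'(c)e^{-\kappa|\xi|}+O(e^{-(\kappa+2\eta_0)|\xi|}).
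\]
The residue is found by differentiating $4\kappa^{-2}\sinh^2(\kappa/2)=c^2$ in $c$. As $g(r)=O(r^2)$, equation \eqref{eq:profile} improves smoothness into $\mathcal X_b$ to smoothness into $\mathcal X_{b'}$ for any $b'<\min(2b,\kappa)$. Iteration gives the decay estimate, and the profile equation extends it to derivatives in $\xi$. Inserting the expansion of $K_c$ in \eqref{eq:profile} gives \eqref{eq:tail}.
\end{proof}

Now fix the waves of Theorem \ref{thm:main}. Choose $a>0$ and $c_*$ so that (R2) holds for each wave and
\[
200a\le\min_j\kappa_j,\qquad e^{4a}<c_*<\min_j|c_j| .
\]
The reflection $(r_n,p_n)\mapsto(r_{-n},-p_{1-n})$ preserves \eqref{eq:FPU}, so each construction for a right-moving wave has a mirror image for a left-moving wave. The next lemma expresses (R2) through the classical quadratic form of an exponential dichotomy.

\begin{lemma}\label{lem:floquet}
Let $u_c$ be one of the waves, with $c>1$. Put $B(\tau)=JH''(u_c(\cdot-c\tau))$ and $|z|_\tau=\|e^{-a(\cdot-c\tau)}z\|$. On the space $\{z:|z|_0<\infty\}$ there are complementary projections $\Pi^0(\tau),\Pi^\pm(\tau)$ and quadratic forms $\cQ_\tau^\pm$, all $C^1$ in $\tau$, with the following properties, uniformly in $\tau$.

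The projections are bounded for $|\cdot|_\tau$. The range of $\Pi^0$ is spanned by $\partial_\xi u_c(\cdot-c\tau)$ and $\partial_cu_c(\cdot-c\tau)$, the rank of $\Pi^-$ is finite, and $\cQ^\pm_\tau(z)\approx|\Pi^\pm z|_\tau^2$. For all $C^1$ functions $\tau(t)$ and $z(t)$, the form $\cQ=\cQ^+-\cQ^-$ satisfies
\begin{equation}\label{eq:Qdot}
\frac d{dt}\cQ_\tau(z)=\dot\tau\big(|\Pi^+z|_\tau^2+|\Pi^-z|_\tau^2\big)+2\cQ_\tau\big(z,\dot z-\dot\tau B(\tau)z\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(\tau,\tau')$ be the evolution operator of $dz/d\tau=B(\tau)z$. Let $M=S\Phi(1/c,0)$ and $\ell^2_{\pm a}=\{z:e^{\pm an}z_n\in\ell^2\}$. By Duhamel's formula, $M$ is a compact perturbation of $Se^{J/c}$. By Fourier transform, the spectral radius of $Se^{J/c}$ on $\ell^2_a$ is $\exp(-a+2c^{-1}\sinh(a/2))<1$. Hence the spectrum of $M$ on $\ell^2_a$ outside some disc of radius less than one consists of finitely many eigenvalues of finite multiplicity.

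By (R2), the only one on the unit circle is $1$, with eigenspace spanned by $\partial_\xi u_c$. Differentiating the wave in $c$ gives $(M-I)\partial_cu_c=-c^{-1}\partial_\xi u_c$. The quantity $\la H'(u_c(\cdot-c\tau)),z(\tau)\ra$ is conserved, so $H'(u_c)$ annihilates the range of $M-I$. Since $\la H'(u_c),\partial_cu_c\ra=E'(c)\neq0$, the algebraic multiplicity is exactly two.

The identity $MJM^*=J$ and the invertibility of $J$ on $\ell^2_{-a}$ show that $M^{-1}$ on $\ell^2_{-a}$ is similar to the transpose of $M$ on $\ell^2_a$. Let $\Pi^0(0)$, $\Pi^+(0)$, $\Pi^-(0)$ be the spectral projections of $M$ on $\ell^2_{-a}$ for $\{1\}$, $\{|\lambda|>1\}$, $\{|\lambda|<1\}$, and transport them by $\Phi$. They have the stated ranges, and they are periodic in $\tau$ up to a lattice shift. In the norm $|\cdot|_\tau$, solutions in $\ran\Pi^+$ decay exponentially backward in time, and solutions in $\ran\Pi^-$ decay exponentially forward in time. So the forms
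\[
\cQ^+_\tau(z)=\int_{-\infty}^\tau|\Phi(\tau',\tau)\Pi^+z|^2_{\tau'}\,d\tau',\qquad
\cQ^-_\tau(z)=\int_\tau^{\infty}|\Phi(\tau',\tau)\Pi^-z|^2_{\tau'}\,d\tau'
\]
are comparable to $|\Pi^\pm z|_\tau^2$. They satisfy $(\partial_\tau\cQ_\tau)(z)+2\cQ_\tau(z,Bz)=|\Pi^+z|_\tau^2+|\Pi^-z|_\tau^2$, which gives \eqref{eq:Qdot}.
\end{proof}

We turn to sums of waves. For $x,v\in\R^N$, let $U_j$ be the member of the $j$-th family with speed $v_j$, evaluated at $n-x_j$, and let $R_j$ be its first component. Set $U=\sum_jU_j$ and $d_k=x_{k+1}-x_k$. We decompose a solution as
\begin{equation}\label{eq:orth}
u=U+w,\qquad \la w,H'(U_j)\ra=\la w,\partial_\xi U_j\ra=0\quad(1\le j\le N).
\end{equation}
Pairing $H'(U_j),\partial_\xi U_j$ with $\partial_\xi U_j,\partial_cU_j$ gives the matrix
\begin{equation}\label{eq:gram}
\begin{pmatrix}0&E_j'(v_j)\\ \|\partial_\xi U_j\|^2&\la\partial_\xi U_j,\partial_cU_j\ra\end{pmatrix}.
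\end{equation}
It is periodic in $x_j$, and $\partial_\xi U_j\ne0$ because $U_j$ is not an equilibrium. It is therefore uniformly invertible for $v_j$ near $c_j$. Pairings between different waves tend to zero as the gaps grow. By the implicit function theorem, a solution close to a widely separated sum of the $u_j$ has a locally unique decomposition \eqref{eq:orth}, and $x,v$ are $C^1$ in time.

Write $c=(c_1,\dots,c_N)$ when several waves are present. We say that $u$ is in the \emph{$\delta$-regime} at time $t$ if \eqref{eq:orth} holds and
\[
t>\delta^{-1},\qquad \min_kd_k>\delta^{-1},\qquad \|w\|+|v-c|+|x/t-c|<\delta .
\]
The rest of this section takes place in this regime, with $\delta$ sufficiently small. Define
\[
f=t^{-2}+\sum_{k\in\cB}e^{-\kappa_kd_k},\quad \omega=f^{9/10},\quad \rho_j=e^{-a|n-x_j|},\quad
\|w\|_j=\|\rho_j^2w\|,\quad \|w\|_\loc^2=\sum_j\|w\|_j^2 .
\]
Let $\tilde U_j$ stand for $U_j$ or one of its derivatives of order at most two. Lemma \ref{lem:tail} gives $|\tilde U_j|\lesssim e^{-0.95\kappa_j|n-x_j|}$, and different clusters are at distance $\gtrsim t$. Hence, pointwise,
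\begin{equation}\label{eq:overlap}
|\tilde U_j|\lesssim\rho_j^{10},\qquad
|\tilde U_j||\tilde U_k|\lesssim
\begin{cases}\omega\rho_j^{10}&\text{if $j,k$ are neighbors in a cluster,}\\ \omega^2\rho_j^{10}&\text{for all other $j\ne k$.}\end{cases}
\end{equation}
With $\mm_j=(\dot x_j-v_j)\partial_\xi U_j-\dot v_j\partial_cU_j$, we have $\dot U_j=JH'(U_j)-\mm_j$ and
\begin{equation}\label{eq:w}
\dot w=J\Big(H'(U+w)-\sum_kH'(U_k)\Big)+\sum_k\mm_k .
\end{equation}

\begin{lemma}\label{lem:mod}
We have
\begin{equation}\label{eq:mod}
|\dot x_j-v_j|+|\dot v_j|\lesssim\|w\|_j+\omega .
\end{equation}
Write $w=(w^r,w^p)$. For every $C^1$ weight $\psi(t)\in\ell^\infty$,
\begin{equation}\label{eq:flux}
\begin{split}
\frac d{dt}\sum_n\psi_nh_n(w)={}&\sum_n\Big(\dot\psi_nh_n(w)+(\psi_n-\psi_{n+1})V'(w_n^r)w^p_{n+1}\Big)\\
&+\sum_kO\Big(\|\psi\rho_k^4\|_{\ell^\infty}\big(\|w\|_k^2+\omega^2\big)\Big).
\end{split}
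\end{equation}
In particular, $H(w)\approx\|w\|^2$ satisfies
\begin{equation}\label{eq:Hw}
\Big|\frac d{dt}H(w)\Big|\lesssim\|w\|_\loc^2+\omega^2 .
\end{equation}
\end{lemma}

\begin{proof}
We use repeatedly that $|V'(r+r')-V'(r)-V'(r')|\lesssim|rr'|$ on bounded sets. Let $\lambda_j$ denote the left side of \eqref{eq:mod}. Differentiating \eqref{eq:orth} and using \eqref{eq:gram}--\eqref{eq:w} gives $\lambda_j\lesssim(\|w\|_j+\omega)(1+\sum_k\lambda_k)$. Summing over $j$ shows that $\sum_k\lambda_k\lesssim1$, and \eqref{eq:mod} follows.

Since $\rho_k^2|w|\le\|w\|_k$ pointwise, we now obtain $|\dot w-JH'(w)|\lesssim\sum_k\rho_k^8(\|w\|_k+\omega)$. Pair $\dot w$ with $\psi H'(w)$. The term $JH'(w)$ gives the flux in \eqref{eq:flux} after a summation by parts, and the rest gives the error term.
\end{proof}

The following lemma controls $w$ near the waves. The vector $\bb$ in its statement collects the modes that grow backward in time.

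\begin{lemma}\label{lem:lyap}
There are an integer $\nu\ge0$, constants $C,\lambda>0$, a function $\cL=\cL(t,x,w)$, and a vector $\bb=\bb(x,w)\in\R^\nu$, continuous in $x$ and linear in $w$, with the following properties. Put $\cD=\|w\|_\loc^2+|\bb|^2$.
\begin{itemize}
\item[(a)] $-|\bb|^2\le\cL\le C\|w\|^2$ and $|\bb|\le C\|w\|$.
\item[(b)] $\cL$ is $C^1$, and along solutions $\dot\cL\ge\lambda\cD-C\omega^2$.
\item[(c)] There is a linear map $\iota:\R^\nu\to\ell^2$, continuous in $(x,v)$, such that $w=\iota\beta$ satisfies the orthogonality conditions in \eqref{eq:orth} and, for small $\beta$,
\[
\|w\|\le C|\beta|,\qquad|\bb-\beta|\le\tfrac12|\beta|,\qquad\cL\le-\lambda|\beta|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use a large length $L$, which is fixed before $\delta$. Until the waves are summed in Step 3, the positive constants $C$ and $\lambda$ are independent of $L$. Constants $C_L$ may depend on $L$, and $o(1)$ tends to zero with $\delta$ for fixed $L$. Write $k\prec j$ if wave $k$ moves in the same direction as wave $j$ and lies behind it. Consider a right-moving wave $j$, and put $\xi=n-x_j$, $\tau=x_j/c_j$, and $U_j^0=u_j(\cdot-x_j)$.

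\emph{Step 1: the Floquet form.} Let $0\le\chi\le1$ be a fixed smooth function of $\xi+L$ that vanishes for $\xi\le-L$ and equals one for $\xi\ge1-L$. Set
\[
z=\chi w,\qquad D=\|e^{-2a|\xi+L|}w\| .
\]
Splitting the lattice at $\xi=1-L$ gives $\|w\|_j\le|z|_\tau+CD$. By \eqref{eq:orth} and \eqref{eq:overlap}, the pairings of $z$ with $H'(U_j^0)$ and $\partial_\xi U_j^0$ are at most $(Ce^{-2aL}+o(1))\|w\|_j$. By \eqref{eq:gram}, these pairings together with $\Pi^\pm z$ control $\Pi^0z$. For large $L$ we conclude that
\begin{equation}\label{eq:coerc}
|z|_\tau+\|w\|_j\le C\big(|\Pi^+z|_\tau+|\Pi^-z|_\tau+D\big).
\end{equation}

With $G_1=H'(U+w)-H'(U)$, equation \eqref{eq:w} gives
\[
\dot z=\dot\chi w+[\chi,J]G_1+J\chi G_1+\chi J\Big(H'(U)-\sum_kH'(U_k)\Big)+\chi\sum_k\mm_k .
\]
We estimate these terms in $|\cdot|_\tau$, using $e^{-a\xi}\chi\le e^{2aL}\rho_j$. The first two are supported in $|\xi+L|\le3$ and are bounded by $Ce^{aL}D$. Since $\dot\tau=1+o(1)$ and
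\[
|G_1-H''(U_j^0)w|\le\Big(o(1)+C\sum_{k\ne j}\rho_k^{10}\Big)|w|,
\]
the third differs from $\dot\tau B(\tau)z$ by $o(1)(|z|_\tau+\|w\|_\loc)$. The fourth is at most $C_L\omega$. By \eqref{eq:mod}, each $\chi\mm_k$ with $k\neq j$ is $o(1)(\|w\|_k+\omega)$, and $\chi\mm_j$ is within $(Ce^{-2aL}+o(1))(\|w\|_j+\omega)$ of $\ran\Pi^0$. Altogether,
\[
\dist\big(\dot z-\dot\tau Bz,\ran\Pi^0\big)\le Ce^{aL}D+Ce^{-2aL}\|w\|_j+o(1)\big(|z|_\tau+\|w\|_\loc\big)+C_L\omega .
\]
The form $\cQ_\tau(z,\cdot)$ vanishes on $\ran\Pi^0$. So for large $L$, \eqref{eq:Qdot} and \eqref{eq:coerc} yield
\begin{equation}\label{eq:Qest}
\frac d{dt}\cQ_\tau(z)\ge\lambda\big(|z|_\tau^2+\|w\|_j^2\big)-Ce^{2aL}D^2-o(1)\|w\|_\loc^2-C_L\omega^2 .
\end{equation}

\emph{Step 2: the energy behind the wave.} Let $\sigma(x)=(1+e^{4ax})^{-1}$, and set
\[
\psi_n=\sigma(\xi+L)-\sigma(n+c_*t)\ge0,\qquad\Theta_j=\sum_n\psi_nh_n(w)\ge0 .
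\]
This weight is a smoothed indicator of an interval whose two ends move outward at speed at least $c_*$. Because $|\sigma''|\le4a|\sigma'|$,
\[
|\sigma(x)-\sigma(x+1)|\le e^{4a}\min\big(|\sigma'(x)|,|\sigma'(x+1)|\big).
\]
Also $2h_n(w)=(1+o(1))|w_n|^2$ and $2|V'(w_n^r)w^p_{n+1}|\le(1+o(1))(|w_n^r|^2+|w^p_{n+1}|^2)$. As $c_*>e^{4a}$, the left end contributes a nonnegative amount to the first sum on the right of \eqref{eq:flux}, and the right end contributes at least $\lambda D^2$.

The norm $\|\psi\rho_k^4\|_{\ell^\infty}$ is at most $e^{-4aL}$ if $k=j$ and at most $1$ if $k\prec j$. It is $o(1)$ for all other $k$, including the left-moving waves. Therefore
\begin{equation}\label{eq:Theta}
\dot\Theta_j\ge\lambda D^2-Ce^{-4aL}\|w\|_j^2-C\sum_{k\prec j}\|w\|_k^2-o(1)\|w\|_\loc^2-C\omega^2 .
\end{equation}

\emph{Step 3: summation.} Put $\cL_j=\cQ_\tau(z)+Ke^{2aL}\Theta_j$, where $K$ is independent of $L$ and so large that the term $D^2$ in \eqref{eq:Qest} is absorbed. This costs $CKe^{-2aL}\|w\|_j^2$, which is absorbed in turn for large $L$. Let $\bb_j$ be the coordinates of $\Pi^-z$ in a $\cQ^-_\tau$-orthonormal basis of $\ran\Pi^-$ that depends continuously on $\tau$. Then $|\bb_j|^2=\cQ^-_\tau(z)\le C|z|_\tau^2$, and
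\begin{equation}\label{eq:Lj}
\dot\cL_j\ge\lambda\big(|\bb_j|^2+\|w\|_j^2\big)-C_L\sum_{k\prec j}\|w\|_k^2-o(1)\|w\|_\loc^2-C_L\omega^2 .
\end{equation}
Define $\cL_j$ and $\bb_j$ for left-moving waves by reflection. Let $n_j$ be the number of indices $k\prec j$, and set
\[
\cL=\sum_j\epsilon_L^{\,n_j}\cL_j,\qquad\bb=(\bb_1,\dots,\bb_N),
\]
where $0<\epsilon_L<1$ and $\epsilon_L\ll\lambda/(NC_L)$. Since $k\prec j$ implies $n_k<n_j$, the sums over $k\prec j$ in \eqref{eq:Lj} are absorbed. Taking $\delta$ small gives (b). Part (a) follows from $\Theta_j\ge0$ and $|z|_\tau\le e^{aL}\|w\|$.

\emph{Step 4: the map $\iota$.} Given $\beta=(\beta_1,\dots,\beta_N)$, let $e_j\in\ran\Pi^-$ have coordinates $\beta_j$ for wave $j$. Let $\chi_j^0$ be a continuous cutoff that equals one for $|n-x_j|\le L/4$ and vanishes for $|n-x_j|\ge L/2$. Set
\[
\iota\beta=\sum_j\big(\chi_j^0e_j+\alpha_j\partial_\xi U_j+\alpha_j'\partial_cU_j\big),
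\]
with the coefficients determined by \eqref{eq:orth}. By \eqref{eq:gram}, $|\alpha_j|+|\alpha'_j|\le C|\beta_j|+o(1)|\beta|$.

The unit spheres of $\ran\Pi^-(\tau)$, with $\tau$ in one period, form a compact set. Hence $|(1-\chi_j^0)e_j|_\tau\le\delta_L|\beta_j|$, where $\delta_L$ denotes a quantity that tends to zero as $L\to\infty$. For $w=\iota\beta$ it follows that
\[
\dist(z-e_j,\ran\Pi^0)\le\delta_L|\beta_j|+o(1)|\beta| .
\]
This gives the bound on $\bb-\beta$, and it also gives $\cQ_\tau(z)\le-(1-\delta_L)|\beta_j|^2+o(1)|\beta|^2$. On the support of $\chi_j^0$ we have $\psi\le e^{-4a(\xi+L)}\le e^{-3aL}e^{-2a\xi}$, so
\[
\Theta_j\le Ce^{-3aL}|\beta_j|^2+C_L\sum_{k\prec j}|\beta_k|^2+o(1)|\beta|^2 .
\]
Thus $\cL_j\le-\frac12|\beta_j|^2+C_L\sum_{k\prec j}|\beta_k|^2+o(1)|\beta|^2$ for large $L$. Summing as in Step 3 proves (c).
\end{proof}

It remains to compute the forces. The force on a wave oscillates as the wave crosses the lattice, and the forces that two waves exert on each other are not opposite. Both defects turn out to be time derivatives of small quantities. We remove them by correcting the velocities, in the spirit of the corrected momenta of \cite{Je,JL}. For $0\le k\le N$, put
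\[
F_k=\begin{cases}-A_k^+A_{k+1}^-e^{-\kappa(v_{k+1})d_k},&k\in\cB,\\0,&k\notin\cB,\end{cases}
\qquad\qquad\tilde f=t^{-2}+\sum_k|F_k| .
\]
The exponent contains $v_{k+1}$ because we do not know in advance that $|v-c|d_k$ is small.

\begin{lemma}\label{lem:force}
There are $\eta\in(0,1/4]$ and smooth functions $y_j=y_j(x,v)$ with
\begin{equation}\label{eq:y}
y_j=v_j-c_j+O(|v-c|^2+\omega)
\end{equation}
such that, along solutions,
\begin{align}
\dot x_j&=c_j+y_j+O\big(|y|^2+\omega+\|w\|_\loc\big),\label{eq:xdot}\\
\mu_j\dot y_j&=F_j-F_{j-1}+O\big(|y|\tilde f+f^{1+\eta}+\|w\|_\loc^2\big),\label{eq:ydot}\\
\dot F_k&=-\kappa_kF_k(y_{k+1}-y_k)+O\big(|y|^2\tilde f+\omega^2+\|w\|_\loc^2\big),\qquad k\in\cB.\label{eq:Fdot}
\end{align}
\end{lemma}

\begin{proof}
Write $\mathcal R$ for any term that is $O(\|w\|_\loc^2+\omega^2)$. Differentiate $\la w,H'(U_j)\ra=0$, and use $JH'(U_j)=-v_j\partial_\xi U_j$ together with \eqref{eq:overlap} and \eqref{eq:mod}. The result is
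\[
\frac d{dt}E_j(v_j)=v_j\Big\la H'(U+w)-\sum_kH'(U_k)-H''(U_j)w,\ \partial_\xi U_j\Big\ra+\mathcal R .
\]
By Taylor's formula, the first entry of this pairing has the single nonzero component
\[
g'(R_j)\sum_{k\neq j}R_k+O\Big(|w|^2+\sum_{k\ne j}\big(|R_k||w|+|R_j|R_k^2\big)+\sum_{k<l,\ k,l\ne j}|R_kR_l|\Big).
\]
By \eqref{eq:overlap}, all the error terms contribute $\mathcal R$. Hence
\begin{equation}\label{eq:Edot}
\frac d{dt}E_j(v_j)=\sum_kT_{jk}+\mathcal R,\qquad T_{jk}=v_j\la g'(R_j)\partial_\xi R_j,R_k\ra,
\end{equation}
where $k$ runs only over the neighbors of $j$ in its cluster.

To compare $T_{jk}$ with $T_{kj}$, let $\mathbf g_j=(g(R_j),0)$, so that $\dot U_j=JU_j+J\mathbf g_j-\mm_j$. Since $J$ is skew-adjoint and off-diagonal,
\[
\frac d{dt}\la U_j,U_k\ra=\la J\mathbf g_j,U_k\ra+\la J\mathbf g_k,U_j\ra+\mathcal R,\qquad
\frac d{dt}\la\mathbf g_j,U_k\ra=-T_{jk}-\la J\mathbf g_j,U_k\ra+\mathcal R .
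\]
Thus $W_j=\la U_j,U_{j+1}\ra+\la\mathbf g_j,U_{j+1}\ra+\la\mathbf g_{j+1},U_j\ra$ satisfies
\begin{equation}\label{eq:W}
W_j=O(\omega),\qquad\dot W_j=-T_{j,j+1}-T_{j+1,j}+\mathcal R .
\end{equation}

Next let $k\in\cB$. Inserting \eqref{eq:tail} for $R_{k+1}$ gives, for some $\eta\in(0,1/4]$,
\[
T_{k,k+1}=e^{-\kappa(v_{k+1})d_k}\Gamma+O(f^{1+\eta}),\qquad
\Gamma=v_kA^-_{k+1}(v_{k+1})\big\la\partial_\xi g(R_k),e^{\kappa(v_{k+1})(\cdot-x_k)}\big\ra .
\]
The sums converge because $\partial_\xi g(R_k)$ decays at any rate below $2\kappa(v_k)$. The function $\Gamma(x_k,v)$ is smooth and $1$-periodic in $x_k$. By \eqref{eq:tail}, its mean over a period is
\[
\bar\Gamma(v)=-\frac{2\kappa_k}{\kappa'(c_k)}A_k^+A_{k+1}^-+O(|v-c|).
\]
Define
\[
\Psi_k=v_k^{-1}e^{-\kappa(v_{k+1})d_k}\int_0^{x_k}\big(\Gamma(x',v)-\bar\Gamma(v)\big)\,dx' .
\]
The integral is periodic in $x_k$, and $(1+d_k)|F_k|\lesssim\omega$. So \eqref{eq:mod} gives
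\begin{equation}\label{eq:Psi}
\Psi_k=O(\omega),\qquad\dot\Psi_k=e^{-\kappa(v_{k+1})d_k}(\Gamma-\bar\Gamma)+O(|v-c|\tilde f)+\mathcal R .
\end{equation}

Put $\Psi_k=0$ for $k\notin\cB$. In each cluster $\cC$, define the $y_j$ by requiring that, for all $k\in\cC$,
\[
\sum_{j\in\cC,\ j\le k}\mu_jy_j=\frac{\kappa'(c_k)}{2\kappa_k}\Big(\sum_{j\in\cC,\ j\le k}\big(E_j(v_j)-E_j(c_j)\big)+\sum_{j\in\cC,\ j<k}W_j-\Psi_k\Big).
\]
Then \eqref{eq:y} holds, and therefore $|v-c|\lesssim|y|+\omega$. By \eqref{eq:Edot}--\eqref{eq:Psi}, the derivative of the right side is $F_k$ up to the error in \eqref{eq:ydot}, which proves \eqref{eq:ydot}. Equation \eqref{eq:xdot} follows from \eqref{eq:mod} and \eqref{eq:y}. Finally,
\[
\dot F_k=-F_k\big(\kappa(v_{k+1})\dot d_k+\kappa'(v_{k+1})\dot v_{k+1}d_k\big),
\]
so \eqref{eq:Fdot} follows from \eqref{eq:mod}, \eqref{eq:xdot} and $(1+d_k)|F_k|\lesssim\omega$.
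\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with an outline. If the errors decay at suitable algebraic rates, then the positions solve a perturbed Toda system. Under \eqref{eq:sign} its forces are attractive, and $x^*$ solves the unperturbed system exactly; for equal masses this is the explicit solution in \cite{JL}. To prove (i), we solve backward from a large time $T$ and let $T\to\infty$, as in \cite{Ma05,HW}. Finitely many directions grow backward in time, some from the Floquet spectrum and some from the Toda system. We select the data in these directions by a topological argument, as in \cite{CMM}. To prove (ii), we first derive the algebraic rates from convergence in $\ell^2$ alone, and then analyze the Toda system.

\emph{Step 1: the Toda system.} Suppose that a solution in the $\delta$-regime satisfies
\begin{equation}\label{eq:rates}
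|y|\lesssim t^{-1},\qquad f\lesssim t^{-2},\qquad d_k\lesssim\log t\ \ (k\in\cB),\qquad\|w\|\lesssim t^{-5/4}.
\end{equation}
Let $F_k^0$ be $F_k$ with $\kappa(v_{k+1})$ replaced by $\kappa_k$. As $|v-c|\lesssim t^{-1}$, we have $F_k=F_k^0(1+O(t^{-1}\log t))$. Lemma \ref{lem:force} becomes
\begin{equation}\label{eq:toda}
\dot x_j=c_j+y_j+O(t^{-1-\eta}),\qquad\mu_j\dot y_j=F_j^0-F_{j-1}^0+O(t^{-2-\eta}).
\end{equation}
If $\gamma$ is admissible, introduce
\[
s=\log t,\qquad q=x-x^*,\qquad\varpi=t(c+y-\dot x^*),\qquad\Delta_k=q_{k+1}-q_k .
\]
By \eqref{eq:xstar} and \eqref{eq:adm}, $t^2\mu_j\ddot x_j^*=\phi_j-\phi_{j-1}$ (with $\phi_0=0$) and $t^2F_k^0=\phi_ke^{-\kappa_k\Delta_k}$ for $k\in\cB$. Hence
\begin{equation}\label{eq:auto}
\frac{dq}{ds}=\varpi+O(t^{-\eta}),\qquad
|\mu_j|\Big(\frac{d\varpi_j}{ds}-\varpi_j\Big)=\partial_j\cV(q)+O(t^{-\eta}),
\end{equation}
where
\[
\cV(q)=\sum_{k\in\cB}|\phi_k|\Big(\Delta_k+\frac{e^{-\kappa_k\Delta_k}-1}{\kappa_k}\Big)\ge0 .
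\]

\emph{Step 2: backward estimates.} Assume \eqref{eq:sign} and fix an admissible $\gamma$. The matrix $\mathrm{diag}(|\mu_j|)^{-1}\cV''(0)$ is diagonalizable with eigenvalues $\Lambda_i\ge0$. So the linearization of \eqref{eq:auto} at the origin is diagonalizable, with real eigenvalues $\frac12\pm(\frac14+\Lambda_i)^{1/2}$. Let $(\zeta^+,\zeta^-)$ be the coordinates of $(q,\varpi)$ in an eigenbasis, where $\zeta^+$ belongs to the nonnegative eigenvalues and $\zeta^-$ to the negative ones. Fix $\vartheta\in(0,\eta/2]$ smaller than the modulus of every negative eigenvalue. Fix $K_1\ge2$ with $\lambda K_1^2\ge2$, where $\lambda$ is from Lemma \ref{lem:lyap}.

For $T>T_0\gg1$, consider parameters in the set
\[
\mathcal P=\big\{(\hat\zeta,\beta):\ T^\vartheta|\hat\zeta|\le2,\ \ T^{5/4}|\beta|\le K_1\big\}.
\]
Let $(\hat q,\hat\varpi)$ have coordinates $(0,\hat\zeta)$. Solve \eqref{eq:FPU} backward from $u(T)=U+w$, where
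\[
x=x^*(T)+\hat q,\qquad v=\dot x^*(T)+\hat\varpi/T,\qquad w=\iota\beta .
\]
By \eqref{eq:y}, $\zeta^+(T)=O(T^{-4/5})$ and $\zeta^-(T)=\hat\zeta+O(T^{-4/5})$. Put
\[
\mathcal N(t)=\max\big(t^{2\vartheta}|\zeta^-|^2,\ -t^{5/2}\cL\big).
\]
We claim that there are $K_2$ and $T_0$, independent of $T$ and of the parameters, with the following property. As $t$ decreases from $T$, and as long as $t\ge T_0$ and $\mathcal N\le1$, the solution exists, stays in the $\delta$-regime, and satisfies
\begin{equation}\label{eq:boot}
\|w\|\le K_2t^{-5/4},\qquad|\zeta^+|\le t^{-\vartheta}.
\end{equation}

We argue by continuity. Suppose that all these bounds hold on $[t,T]$. Then $|q|+|\varpi|\lesssim t^{-\vartheta}$, so \eqref{eq:rates} holds, and $\omega^2\le Ct^{-18/5}$ with $C$ independent of $K_2$. For large $T_0$ the solution is then in the $\delta/2$-regime. Since $\cL(T)\le0$, Lemma \ref{lem:lyap}(b) gives
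\[
\lambda\int_t^T\cD\le-\cL(t)+Ct^{-13/5}\le Ct^{-5/2}.
\]
By \eqref{eq:Hw} and $\|w(T)\|\le CK_1T^{-5/4}$, we get $\|w(t)\|\le Ct^{-5/4}$, again with $C$ independent of $K_2$. Take $K_2=2C$. The nonlinear and error terms in \eqref{eq:auto} are $O(t^{-2\vartheta})$, so integrating the equation for $\zeta^+$ backward gives $|\zeta^+|\lesssim t^{-2\vartheta}$. Both bounds in \eqref{eq:boot} are thus improved when $T_0$ is large, which proves the claim.

In the same range of times, if either entry in the definition of $\mathcal N$ equals one, then its derivative is strictly negative. For the first entry this follows from \eqref{eq:auto} and the choice of $\vartheta$. For the second, we have $\cD\ge-\cL=t^{-5/2}$, so
\[
\frac d{dt}\big(-t^{5/2}\cL\big)\le\frac5{2t}-\lambda+Ct^{-11/10}<0 .
\]

\emph{Step 3: existence.} We show that for some parameter, $\mathcal N<1$ on all of $[T_0,T]$. This is immediate if $\mathcal P$ has dimension zero. Otherwise suppose that it fails for every parameter, and let $t_*\in[T_0,T]$ be the largest time with $\mathcal N(t_*)\ge1$. By the sign of the derivatives just computed, $t_*$ is a continuous function on $\mathcal P$. Hence so is
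\[
\Xi(\hat\zeta,\beta)=\big(t_*^\vartheta\zeta^-(t_*),\ t_*^{5/4}\bb(t_*)\big).
\]
This map has no zero, because $|\bb|^2\ge-\cL$. On $\partial\mathcal P$, Lemma \ref{lem:lyap}(c) and the formula for $\zeta^-(T)$ show that $t_*=T$ and that
\[
\big|\Xi-(T^\vartheta\hat\zeta,T^{5/4}\beta)\big|<\big|(T^\vartheta\hat\zeta,T^{5/4}\beta)\big| .
\]
So $\Xi$ has Brouwer degree one and must vanish somewhere, a contradiction.

For every $T>T_0$ we now have a solution $u^T$ that satisfies \eqref{eq:conv} on $[T_0,T]$, with $C$ independent of $T$. These solutions and their time derivatives are uniformly bounded in $\ell^2$. Along a sequence $T\to\infty$, each lattice component therefore converges locally uniformly in $t$. The limit solves \eqref{eq:FPU} componentwise and satisfies \eqref{eq:conv} by Fatou's lemma. Being bounded in $\ell^2$, it is a solution in $C^1([T_0,\infty);\ell^2)$. This proves (i).

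\emph{Step 4: rates for an arbitrary state.} Let $u$ be an asymptotic $N$-soliton state. For large $t$ it has a decomposition \eqref{eq:orth} with $w\to0$, $v\to c$ and $x-X\to0$. The proof of \eqref{eq:mod}, with $o(1)$ in place of $\omega$, uses only that the gaps tend to infinity. It gives $\dot x\to c$, so $u$ is eventually in the $\delta$-regime for every $\delta$. All estimates below are for large $t$. We have $|\dot f|=o(f)$, and $f^{1+\epsilon}=o(\tilde f)$ for every $\epsilon>0$.

Set $P_k=\sum_{j\le k}\mu_jy_j$. By \eqref{eq:ydot},
\begin{equation}\label{eq:P}
\dot P_k=F_k+o(\tilde f)+O(\cD),\qquad1\le k\le N .
\end{equation}
Each $F_k$ has a fixed sign. So for a large constant $K$, Lemma \ref{lem:lyap}(b) gives
\[
\frac d{dt}\Big(\sum_{k\in\cB}\sgn(F_k)P_k+K\cL\Big)\ge\tfrac12\tilde f+\cD-t^{-2}.
\]
The quantity in parentheses tends to zero, so $\tilde f$ and $\cD$ are integrable. Define
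\[
G(t)=\int_t^\infty\tilde f\ \ge\ t^{-1},\qquad\Omega(t)=\int_t^\infty\omega^2=o(G).
\]
Since $\cD\ge-\cL$, we have $\frac d{dt}(-\cL)\le-\lambda(-\cL)+C\omega^2$. As $|\dot\omega|=o(\omega)$, Gronwall's inequality gives $-\cL\lesssim\omega^2\lesssim\Omega$. Integrating Lemma \ref{lem:lyap}(b) and \eqref{eq:Hw} from $t$ to infinity, we obtain
\begin{equation}\label{eq:apriori}
\|w(t)\|^2+\int_t^\infty\cD\lesssim\Omega(t).
\end{equation}
Now \eqref{eq:P} gives $P_k=-\int_t^\infty F_k+o(G)$, and therefore
\begin{equation}\label{eq:yG}
|y|\lesssim G\lesssim|y|+t^{-1}.
\end{equation}

Next we improve the bound on $\Omega$. Let $\bar f(t)=\sup_{t'\ge t}f(t')$. Since $f^{1.1}\lesssim\tilde f$, we have $\Omega\lesssim\bar f^{\,0.7}G$. By \eqref{eq:xdot}, \eqref{eq:apriori} and \eqref{eq:yG}, it follows that $|\dot f|\lesssim f\,(G+\bar f^{\,0.7})$. Integrating the derivative of $f^{1.1}$ gives $\bar f^{\,1.1}\lesssim(G+\bar f^{\,0.7})G$. Consequently
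\begin{equation}\label{eq:Omega}
\bar f\lesssim G^{1.8},\qquad\Omega=o(G^2).
\end{equation}

For a cluster $\cC$, consider
\[
\mathcal E=\sum_{j\in\cC}\Big(\frac12\mu_jy_j^2-\frac{F_j}{\kappa_j}\Big).
\]
When we differentiate using \eqref{eq:ydot} and \eqref{eq:Fdot}, the main terms cancel, and $|\dot{\mathcal E}|\le o(G\tilde f)+C(\omega^2+\cD)$. Since $\mathcal E\to0$, \eqref{eq:apriori} and \eqref{eq:Omega} give $\mathcal E=o(G^2)$. The masses in a cluster have one sign, so $|y|^2\lesssim\tilde f+o(G^2)$. Together with \eqref{eq:yG} and $t^{-2}\le\tilde f$, this yields
\[
G^2\lesssim\tilde f=-\dot G,\qquad\text{and hence}\qquad G\lesssim t^{-1}.
\]

By \eqref{eq:apriori}--\eqref{eq:Omega}, the quantities $|y|$, $\omega$ and $\|w\|$ are all $O(t^{-1})$. So are $|v-c|$ and $\dot d_k$ for $k\in\cB$. Thus $d_k\lesssim\log t$ for $k\in\cB$, which gives $\tilde f\approx f$. Also $|\dot f|\lesssim f/t$, so $tf(t)\lesssim\int_t^{2t}f\lesssim t^{-1}$. Finally, \eqref{eq:apriori} gives $\|w\|\lesssim t^{-13/10}$. We have proved \eqref{eq:rates}.

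\emph{Step 5: the sign condition.} For $k$ in a cluster $\cC$, let $Y_k=\sum_{j\in\cC,\,j\le k}\mu_j(x_j-c_jt)$. By \eqref{eq:toda} and $y\to0$,
\[
\dot Y_k=-\int_t^\infty F_k^0+O(t^{-1-\eta}).
\]
For the last index of $\cC$ we have $F_k^0=0$, so $\sum_{j\in\cC}\mu_j(x_j-c_jt)$ converges. The gaps tend to infinity and the masses have one sign, so $\mu_kY_k\to-\infty$ for every other $k\in\cC$. If \eqref{eq:sign} failed for such a $k$, then $\mu_kF_k^0<0$ and $\mu_k\dot Y_k\ge-Ct^{-1-\eta}$, so $\mu_kY_k$ would be bounded below. Hence \eqref{eq:sign} holds.

\emph{Step 6: the trajectories.} By Step 5 we can choose an admissible $\gamma$ such that $\sum_{j\in\cC}\mu_jq_j\to0$ in each cluster. By \eqref{eq:rates}, $\varpi$, $\cV'(q)$ and $\cV''(q)$ are bounded. So \eqref{eq:auto} gives
\[
\frac d{ds}\Big(\frac12\sum_j|\mu_j|\varpi_j^2-\cV(q)\Big)=\sum_j|\mu_j|\varpi_j^2+O(e^{-\eta s}).
\]
The quantity in parentheses is bounded above, so $\int^\infty|\varpi|^2ds<\infty$. As $d\varpi/ds$ is bounded, $\varpi\to0$. By \eqref{eq:auto}, both the derivative of $\cV'(q(s))$ and its integral over $[s,s+1]$ now tend to zero. Thus $\cV'(q)\to0$. For $k\in\cB$,
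\[
\sum_{j\le k}\partial_j\cV=|\phi_k|(e^{-\kappa_k\Delta_k}-1),
\]
so $\Delta_k\to0$. By the choice of $\gamma$, it follows that $q\to0$. Since also $v\to c$ and $w\to0$, this proves (ii).
\end{proof}

\section{The proof of Theorem \ref{thm:small}}

We construct the waves by the rescaling argument that Friesecke and Pego \cite{FP} gave for $m=2$, and we deduce (R2) from its gKdV analogue. Let $\mathsf L=1-\partial_x^2-12m\alpha Q^{m-1}$, which is the linearized operator at the gKdV soliton of speed one. Let $L^2_b=\{\psi:e^{bx}\psi\in L^2(\R)\}$. We use two known results.
\begin{itemize}
\item \emph{The linear Liouville theorem} (\cite{Ma06}; \cite[Proposition 1]{MM}). Let $m\ge2$ be an integer. If $\psi\in C(\R;H^1)$ solves $\psi_t=\partial_x\mathsf L\psi$ and $|\psi(t,x)|\le Ce^{-b|x|}$ for some $b>0$, then $\psi$ is a constant multiple of $Q'$.
\item \emph{The operator Rouch\'e theorem} \cite{GS}. Let $\cT_0,\cT_1$ be analytic families of the form identity plus compact, defined near a closed disc. Suppose that on the boundary $\cT_0$ is invertible and $\|\cT_0^{-1}(\cT_1-\cT_0)\|<1$. Then the points of the disc where $\cT_0$ and where $\cT_1$ are not invertible have the same total algebraic multiplicity.
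\end{itemize}

\begin{lemma}\label{lem:kdv}
If $m\ne5$, the only eigenvalue of $\partial_x\mathsf L$ in $L^2_{1/2}$ on the imaginary axis is $0$, and its algebraic multiplicity is two.
\end{lemma}

\begin{proof}
Suppose that $\partial_x\mathsf L\psi=i\Lambda\psi$ with $\Lambda\ne0$ real. We first show that $\psi$ is localized, an observation that goes back to \cite{PW92}. The equation $k+k^3=\Lambda$ has one real root $k_0$ and two conjugate roots with $|\im k|>1$. Since $\psi\in L^2_{1/2}$ and $Q$ decays exponentially, $\psi$ decays exponentially at $+\infty$. At $-\infty$ it equals $Ae^{ik_0x}$ up to an exponentially small term. The same holds for derivatives. Direct differentiation shows that
\[
\frac{|\mathsf L\psi|^2}{2\Lambda}-\im(\bar\psi'\psi)
\]
is constant in $x$. Its limits at $\pm\infty$ are $0$ and $|A|^2(1+3k_0^2)/(2k_0)$, so $A=0$. The Liouville theorem now applies to the real and imaginary parts of $e^{i\Lambda t}\psi$, and it forces $\psi=0$.

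On $L^2_{1/2}$ the operator $\partial_x$ is injective, and the kernel of $\mathsf L$ is spanned by $Q'$. The function $Q_1=Q/(m-1)+xQ'/2$ satisfies $\partial_x\mathsf LQ_1=-Q'$. The Jordan chain stops there, because $Q$ annihilates the range of $\partial_x\mathsf L$, while $\int QQ_1=(\frac1{m-1}-\frac14)\int Q^2\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By reflection we may assume that $c=2\eps^{-1}\sinh(\eps/2)>1$.

\emph{Step 1: the profiles.} Near $k=\eps=0$ we have $\widehat K_c(k)=h(k^2,\eps^2)/(k^2+\eps^2)$, with $h$ analytic and $h(0,0)=12$. For $k$ near the real axis and away from $0$, the functions $\widehat K_c$, $k\partial_k\widehat K_c$ and $\partial_c\widehat K_c$ are bounded. Hence, uniformly for $|\im k|\le\frac12$,
\begin{equation}\label{eq:symbol}
\eps^2\widehat K_c(\eps k)=\frac{12}{1+k^2}+O(\eps^2),\qquad\eps\frac d{d\eps}\big(\eps^2\widehat K_c(\eps k)\big)=O(\eps^2).
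\end{equation}
After rescaling, \eqref{eq:profile} reads
\[
Q_\eps=\eps^2\widehat K_c(-i\eps\partial_x)\big(\alpha Q_\eps^m+O(\eps^{2/(m-1)}Q_\eps^{m+1})\big).
\]
Consider this equation for even functions with $\cosh(x/2)Q_\eps\in H^1$. At $\eps=0$, its linearization at $Q$ is $(1-\partial_x^2)^{-1}\mathsf L$. This is an injective compact perturbation of the identity, so it is invertible. The implicit function theorem and \eqref{eq:symbol} give solutions with $Q_\eps\to Q$ and $\eps\partial_\eps Q_\eps\to0$ in this space. Since the linearization stays invertible, the implicit function theorem also applies to \eqref{eq:profile} before rescaling. This gives the smoothness in $c$ required in (R1).

By \eqref{eq:tail}, for small $\eps$ the coefficients $A^\pm$ have the sign of $\alpha\int e^{\pm x}Q^m$, which is the sign of $Q$. The profile equation gives $\int p_c^2=\int r_cV'(r_c)$. Averaging the energy over translates, we obtain
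\[
E(c)=\int\Big(\frac12r_cV'(r_c)+V(r_c)\Big)d\xi=\eps^{(5-m)/(m-1)}\Big(\int Q^2+e(\eps)\Big),
\]
where $e(\eps)\to0$ and $\eps e'(\eps)\to0$. Thus $E'(c)\ne0$, and $\mu$ has the sign of $5-m$.

\emph{Step 2: the Floquet problem.} Let $z$ be as in (R2), with $0<a<\eps/2$ and $|\theta|\le\pi$. Its first component has the form $e^{ic\theta t}\psi(n-ct)$, where $\psi$ and its derivatives lie in $L^2_a$. This component determines $z$, since $S-I$ is injective on $\ell^2_a$. The equation for $\psi$ is
\[
\mathsf P(\theta)\psi:=c^2(\partial_\xi-i\theta)^2\psi-(S-2I+S^{-1})\big(V''(r_c)\psi\big)=0 .
\]
Equivalently, $\psi=\mathsf M_\theta(-i\partial_\xi)(g'(r_c)\psi)$, where, with $s=2\sin(k/2)$,
\begin{equation}\label{eq:mult}
\mathsf M_\theta(k)=\frac{s^2}{c^2(k-\theta)^2-s^2}=\frac s2\Big(\frac1{c(k-\theta)-s}-\frac1{c(k-\theta)+s}\Big).
\end{equation}
In the strip $0<\im k<\eps$, both denominators on the right have positive imaginary part. So $\mathsf M_\theta$ is analytic and bounded on closed substrips. Since $g'(r_c)\psi\in L^2_a\cap L^2_{\eps/2}$, we conclude that $\psi\in L^2_{\eps/2}$.

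Now put $x=\eps\xi$ and $\theta=\eps^3\Lambda/(24c)$. The rescaled $\psi$ lies in the kernel of
\[
\cT_\eps(\Lambda)=I-\eps^2\mathsf M_\theta(-i\eps\partial_x)\,W_\eps\quad\text{on }L^2_{1/2},\qquad W_\eps(x)=\eps^{-2}g'(r_c(x/\eps)).
\]
By Step 1, $W_\eps\to W_0=m\alpha Q^{m-1}$ uniformly. Define $\cT_0(\Lambda)$ in the same way, with $W_0$ and the symbol $12k/(k+k^3-\Lambda)$. All these operators are compact perturbations of the identity.

\emph{Step 3: convergence of the operators.} Fix a small $\Lambda_0>0$. We claim that $\|\cT_\eps(\Lambda)-\cT_0(\Lambda)\|\to0$, uniformly for complex $|\Lambda|\le2\Lambda_0$ and for real $\Lambda$ with $|\theta|\le\pi$. It suffices to compare the symbols.

In \eqref{eq:mult}, take $k=k_1+i\eps/2$ and let $d=\dist(k_1,2\pi\Z)$. Then $|s|\lesssim\eps+d$, and
\[
\im\big(c(k-\theta)\pm s\big)\ge2\sinh\frac\eps4\Big(\cosh\frac\eps4-\Big|\cos\frac{k_1}2\Big|\Big)-\frac{\eps^3\Lambda_0}{12}\gtrsim\eps(\eps+d)^2 .
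\]
Thus $|\eps^2\mathsf M_\theta|\lesssim\eps/(\eps+d)$, and $\cT_\eps$ is analytic for $|\Lambda|<2\Lambda_0$. Let $R$ be large. Where $d\ge R\eps$, the symbol $\eps^2\mathsf M_\theta$ is $O(1/R)$. Where $k_1$ is within $R\eps$ of a nonzero multiple of $2\pi$, we have $|k-\theta|\ge3$, so the symbol tends to zero with $\eps$.

In the remaining region, $k=\eps k'$ with $|\re k'|\le R$ and $\im k'=\frac12$. There the second fraction in \eqref{eq:mult} contributes $O(R\eps^2)$ to $\eps^2\mathsf M_\theta$. By Taylor expansion, the first contributes
\[
\frac{12k'+O_R(\eps^2)}{k'+k'^3-\Lambda+O_R(\eps^2)} .
\]
On the line $\im k'=\frac12$ we have $\im(k'+k'^3)=\frac38+\frac32(\re k')^2$. So this expression converges to the limiting symbol uniformly in $\Lambda$, and the limiting symbol is itself $O(1/R)$ for $|\re k'|\ge R$. Letting $\eps\to0$ and then $R\to\infty$ proves the claim.

\emph{Step 4: counting eigenvalues.} We have
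\[
\cT_0(\Lambda)=\big(\partial_x(1-\partial_x^2)-i\Lambda\big)^{-1}(\partial_x\mathsf L-i\Lambda),
\]
and $\cT_0(\Lambda)\to I$ as $\Lambda\to\pm\infty$. By Lemma \ref{lem:kdv} and the analytic Fredholm theorem, we may decrease $\Lambda_0$ so that $0$ is the only point of $\{|\Lambda|\le\Lambda_0\}\cup\R$ where $\cT_0$ is not invertible. Its multiplicity is two. By Step 3 and the operator Rouch\'e theorem, for small $\eps$ the operator $\cT_\eps$ is invertible for real $|\Lambda|\ge\Lambda_0$ with $|\theta|\le\pi$, and its total multiplicity in $|\Lambda|<\Lambda_0$ is two.

On the other hand, differentiating the profile equation in $\xi$ and in $c$ gives
\[
\mathsf P(0)r_c'=0,\qquad\mathsf P(0)(-ic\,\partial_cr_c)+\mathsf P'(0)r_c'=0 .
\]
This is a Jordan chain of length two. Up to rescaling, $\mathsf P$ and $\cT_\eps$ differ by an invertible analytic left factor, so this chain accounts for the whole multiplicity. Hence any nonzero $\psi$ from Step 2 has $\theta=0$ and is a multiple of $r_c'$. This proves (R2).

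The waves are therefore regular, and by Step 1 they satisfy \eqref{eq:standing}. The three cases in the theorem are now read off from \eqref{eq:sign}.
\end{proof}

\end{document}
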